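# Liveness Verification of Parameterized Systems under Release-Acquire

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under release-acquire (RA), even safety is undecidable for a fixed number of finite-state threads that only load and store. Godbole, Krishna and Meyer showed that safety is decidable when the number of identical threads without compare-and-swap (CAS) is a parameter. We prove that, in their model, termination, total correctness and all Boolean combinations of per-thread LTL properties are also decidable, under the standard notion of memory fairness.

The problem is EXPTIME-complete if the distinguished threads are loop-free. It is coNEXPTIME-complete if one of them, the leader, is unrestricted. It remains decidable for recursive programs, and a second distinguished thread with loops makes it undecidable. Without distinguished threads, EXPTIME-completeness extends to the relaxed accesses and release/acquire fences of C/C++.

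The upper bounds rest on two structural results. Given enough threads, every violation has a witness that is eventually sequentially consistent. The finite part of such a witness is described exactly by a semantics in which environment stores can be reused up to a deadline.

**Keywords:** release-acquire, parameterized systems, liveness, memory fairness

## 1 Introduction

Release-acquire is the fragment of C/C++ in which every store releases and every load acquires [16]. A library written for it should work for any number of client threads. It should avoid errors, and it should also make progress: its waiting loops should end, and the memory should hold the right result when all threads are done.

For a fixed number of threads, none of this can be checked algorithmically. Reachability under RA is undecidable with CAS [1] and, by a recent theorem of Conrado and Pavlogiannis, without it [10]. Liveness is undecidable even under TSO, where reachability is decidable [5].

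Godbole, Krishna and Meyer [14] found that parameterization restores decidability for safety. If a CAS-free thread can produce a message, then a copy of the thread can produce it with an arbitrarily high timestamp. The copy is then abandoned.

For liveness, no copy can be abandoned. A fair scheduler keeps running it, and its high timestamp restricts what it can read. Consider threads that choose between

$$x:=1;\ \text{wait until } x=2 \qquad\text{and}\qquad x:=2;\ \text{wait until } x=1 .$$

Any given thread can be helped to finish. Yet in no instance do all threads finish, because the author of the last store waits forever. A decision procedure must account for the future of every helper, and of the helpers that this future requires, within a finite population.

**Problem Statement.** We use the systems $\mathsf{env}\parallel\mathsf{dis}_1\parallel\dots\parallel\mathsf{dis}_n$ of [14]. An *instance* has $n$ distinguished threads and some number $N\ge1$ of environment threads running one common program. The annotation $\mathsf{nocas}$ forbids CAS, and $\mathsf{acyc}$ forbids loops. A single unrestricted distinguished thread is called the *leader*, $\mathsf{ldr}$.

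A *specification* is a Boolean combination of atoms of three forms, where $\varphi$ is an LTL formula over the actions of one thread:

- the trace of $\mathsf{dis}_i$ satisfies $\varphi$;
- the trace of some environment thread satisfies $\varphi$;
- the variable $x$ has a last write, and its value is $v$.

> *Model Checking for Parameterized Systems:* Given a system and a specification, does every fair execution of every instance satisfy the specification?

This covers assertion safety, termination, postconditions and starvation freedom, also under assumptions on the behaviour of all threads. Specifications do not refer to a global interleaving of different threads.

**Justifying the Fairness Assumption.** Plain RA allows a thread to read a stale value forever, so even a loop that waits for a flag need not end. We use the memory fairness of Lahav et al. [17], which excludes this. They proved it equivalent to the operational requirement that every write eventually reaches every thread. It places no bound on delays.

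**Contributions.** The table compares our results with those for safety. Both columns refer to deciding correctness.

| System | Safety | Model checking |
|---|---|---|
| $\mathsf{env}(\mathsf{nocas})$ with loop-free $\mathsf{dis}$ threads | PSPACE-complete [14] | **EXPTIME-complete** |
| the same with a leader | coNEXPTIME-complete [14] | **coNEXPTIME-complete** |
| two $\mathsf{dis}$ threads with loops | not primitive recursive [1] | **undecidable** |

With CAS in the environment, safety is already undecidable [14]. Hence a class of parameterized systems described by the annotations above has decidable model checking exactly when its environment is CAS-free and at most one distinguished thread has loops.

**Eventual Sequential Consistency.** Section 4 shows that any violation can be replaced by one that is sequentially consistent (SC) after a finite prefix, at the price of more threads. This reduces model checking to a question about finite executions in which *all* threads must reach prescribed states.

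**A Semantics with Deadlines.** Section 5 gives an exact semantics for that question. Where [14] copies a store to higher timestamps, we copy it to lower ones. The copy can then follow its original to the end.

**Loop-Free Setting.** Section 6 computes the usable messages by a nested fixed point. This gives the EXPTIME bound, even for a recursive environment. For systems without distinguished threads we extend it to the model RC20 [18].

**Leader Setting.** Section 7 proves that exponentially large witnesses suffice. It also proves decidability when both the leader and the environment are recursive.

**Lower Bounds.** All lower bounds (Sections 3 and 8) hold already for *fair termination*, the specification that every trace is finite. EXPTIME-hardness also holds for postconditions of loop-free programs that only store the value 1. Under SC, the corresponding problem for explicitly given automata is NP-complete [20].

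**Related Work.** The closest work is [14]. We borrow its grouping of environment timestamps between distinguished writes, its way of shortening a leader by comparing the values it can reread, and its encoding of bit vectors in views. Parameterized safety under TSO is treated in [3].

*Liveness under weak memory.* Lahav et al. [17] reduce the termination of certain spinloops to iterations that read the latest writes. Abdulla et al. [2] reduce liveness to variants of reachability under stronger fairness assumptions, but reachability under RA is undecidable. There are also proof rules for liveness [6] and recurrence sets for fair non-termination [15]. We know of no earlier decision procedure for parameterized liveness under RA.

*Parameterized systems under SC.* Copying threads goes back to the copycat lemma of [12]. Liveness of leader-contributor systems is decidable [11, 13], and [9] splits it into reachability and cycle detection. Our SC schedule in Section 4.1 is in the spirit of those constructions.

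## 2 The Release-Acquire Semantics with Fairness

### 2.1 Programs

Programs are written in the while-language of [14]. They have finitely many registers, a finite set $X$ of shared variables, and an explicitly given finite domain $V\ni0$. Where stated, the environment and the leader may use recursive procedures.

Every step emits an *action*. This is a load $R(x,v)$, a store $W(x,v)$, an update $U(x,v,v')$, or one of finitely many internal actions. An update is a successful CAS, and a failed CAS is a load. Loads and updates are *reads*, and they *expect* the pair $(x,v)$. Stores and updates are *writes*. A load or store *leaves* the value $v$, and an update leaves $v'$.

The *traces* of a program are the action sequences of its maximal local runs. A failed assume ends the run. Taking maximal runs expresses fair scheduling. For LTL, finite traces are padded with an end symbol.

The traces are recognized by an automaton of exponential size, with final states for finite words and a Büchi condition for infinite ones. For a recursive program it is a pushdown automaton.

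### 2.2 Executions

An *execution* has finitely many threads. Each is a finite or infinite sequence of *events* labelled by actions and ordered by $\mathsf{po}$. There is also an initial write of $0$ to each variable. Every read has a *source*, which is a write of the expected pair, and $\mathsf{rf}$ relates sources to reads. The writes to each variable are linearly ordered by $\mathsf{mo}$, starting with the initial one.

Let $\mathsf{hb}=(\mathsf{po}\cup\mathsf{rf})^+$. Put $\mathsf{wr}(e)=e$ if $e$ is a write, and let $\mathsf{wr}(e)$ be the source of $e$ if $e$ is a load. We require the RA axioms [16], in the following form.

- **(C1)** $\mathsf{po}\cup\mathsf{rf}$ is acyclic.
- **(C2)** If $e\mathrel{\mathsf{hb}}e'$ and both access the same variable, then $\mathsf{wr}(e)\le_{\mathsf{mo}}\mathsf{wr}(e')$.
- **(C3)** Every update is the immediate $\mathsf{mo}$-successor of its source.

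An execution is *fair* if every write has finitely many $\mathsf{mo}$-predecessors and every write that is not $\mathsf{mo}$-last is read finitely often. This is the condition of [17]. The *final memory* is the partial map sending $x$ to the value of its $\mathsf{mo}$-last write.

Every event has finitely many $\mathsf{hb}$-predecessors. Otherwise König's lemma gives an infinite backward path. This path visits some thread infinitely often, so it visits an event and then a $\mathsf{po}$-later one, contradicting (C1). Hence every finite set of events lies in a *prefix*: a finite set that contains the initial writes and is closed under $\mathsf{hb}$-predecessors. A prefix is itself an execution.

An *SC step* appends an event to a thread of a finite execution. If the event reads, its source is the $\mathsf{mo}$-last write. If it writes, it becomes $\mathsf{mo}$-last. SC steps preserve (C1)–(C3), and any sequence of them yields a fair execution. From now on, environment threads have no updates.

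**Lemma 1 (Copying).** *Let $u$ be an initial segment of an environment thread in a finite execution. Add a copy of $u$ as a new thread. Give each copied load the source of its original, and put each copied store immediately before its original in $\mathsf{mo}$. The result is an execution with the same final memory.*

*Proof.* No edge leaves the new thread, so (C1) holds. Inserting a write immediately before a store preserves (C3).

For (C2), let $e\mathrel{\mathsf{hb}}e'$ with $e'$ new. Write $\bar e$ for the original of $e$, with $\bar e=e$ for old events. Then $\bar e\mathrel{\mathsf{hb}}\bar e'$, so $\mathsf{wr}(e)\le\mathsf{wr}(\bar e)\le\mathsf{wr}(\bar e')$. This suffices if $e'$ is a load. If it is a store, the last inequality is strict by (C1), so $\mathsf{wr}(e)$ also precedes $e'$. ∎

### 2.3 Queries

A *query* consists of a language $L_{\mathsf{env}}$, *witness languages* $L_1,\dots,L_r\subseteq L_{\mathsf{env}}$, a language $L_d$ for each distinguished thread $d$, and a partial map $F$ from $X$ to $V$. A *solution* is a fair execution with final memory $F$ such that:

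- all environment traces lie in $L_{\mathsf{env}}$;
- each $L_j$ contains some environment trace;
- the trace of each $d$ lies in $L_d$.

A query is *finitary* if its languages contain only finite words and $F$ is total.

The violations of a specification are the solutions of exponentially many queries with automata of exponential size. To see this, fix $F$ and a falsifying truth assignment to the atoms that agrees with $F$. False environment atoms restrict $L_{\mathsf{env}}$, and true ones give witness languages. The atoms about $d$ restrict $L_d$. Taking $L_{\mathsf{env}}$ as a further witness language enforces $N\ge1$.

## 3 Undecidability of $\mathsf{env}(\mathsf{nocas})\parallel\mathsf{dis}_1(\mathsf{nocas})\parallel\mathsf{dis}_2(\mathsf{nocas})$

We first justify the restriction to one leader.

**Theorem 2.** *Fair termination is undecidable for this class.*

*Proof.* It is undecidable whether a lossy channel system has a run that visits a given state $q_f$ infinitely often [4]. One channel suffices, by the standard encoding of several channels into one (see [19]). We simulate the channel as in [1, 5] and use the environment as a timer. Let the messages and a separator $\#$ be distinct nonzero values.

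- $\mathsf{dis}_1$ repeats the following. It loads $0$ from $z$ and picks a transition from the current state. To send $a$, it stores $a$ and then $\#$ to $x$. To receive $a$, it loads $a$ and then $\#$ from $y$. On entering $q_f$, it stores $0$ to $z$. If a load returns another value, or there is no transition, it stores $1$ to $\mathit{stop}$ and ends.
- $\mathsf{dis}_2$ runs `while stop = 0 do { r := x; y := r }`.
- $\mathsf{env}$ runs `while stop = 0 do z := 1`.

Take an infinite fair execution. If $\mathsf{dis}_1$ ended, the initial write to $\mathit{stop}$ would be read finitely often and all threads would end. So $\mathsf{dis}_1$ runs forever, and so does the environment. Then no write to $z$ is last, so each is read finitely often. Since $\mathsf{dis}_1$ reads $0$ from $z$ infinitely often, it enters $q_f$ infinitely often.

By (C1) and (C2), its loads from $y$ return the values of a weakly increasing sequence of its own earlier stores to $x$. The separators force successive receives to match strictly increasing sends. We obtain a lossy run.

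Conversely, take a run that visits $q_f$ infinitely often, and let $\mathsf{dis}_1$ follow it. Before each receive, $\mathsf{dis}_2$ forwards the matching message and its separator. If no receives remain, it forwards the newest write to $x$ after each transition. One environment thread performs an iteration just before each store of $0$ to $z$. Let $\mathsf{mo}$ be the order of execution.

All loads read the newest write, except those of $\mathsf{dis}_2$ on $x$. These read in increasing order, and no store to $x$ later than the source happens before them. So (C2) holds. Each write is last or is read finitely often, so the execution is fair. ∎

If the recurrence of $q_f$ is put into the specification, the timer and the environment are not needed.

## 4 Eventual Sequential Consistency

From now on, all distinguished threads except possibly the leader are loop-free. An absent leader is treated as having the empty trace.

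A *profile* $\pi=(f,P,P')$ consists of a memory $f:X\to V$ and sets $P,P'\subseteq X\times V$. These will be the pairs written infinitely often by the environment and by the leader, respectively. A variable is *frozen* if it occurs in neither set. The profile *fits* a query if $F$ is the restriction of $f$ to the frozen variables.

A *window* for $x$ is a store to $x$, or a read that expects a pair $(x,v)\in P$. Just before a window of the leader, the environment can overwrite $x$ without harm.

A *tail* is an empty or infinite word. An environment tail is *admissible* if it stores only pairs in $P$, and loads only pairs in $P\cup P'$ or pairs $(x,f(x))$ with $x$ frozen. A leader tail is *admissible* if:

- **(L1)** it writes exactly the pairs in $P'$, each infinitely often;
- **(L2)** every read of $x$ that is not a window expects the value left by the previous access to $x$ in the tail, or $f(x)$ if there is none;
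- **(L3)** for every $x$ occurring in $P$, it does not access $x$ or has infinitely many windows for $x$.

From a query $Q$ we obtain a finitary query $Q_\pi$ with final memory $f$. Replace each environment, witness and leader language $L$ by the set of finite $u$ such that $us\in L$ for some admissible tail $s$. For each $p\in P$, add a witness language $S_p$. It consists of the $u$ such that $us\in L_{\mathsf{env}}$ for an admissible $s$ that begins with $W(p)$ and contains $W(p)$ infinitely often.

Admissibility is recognized by automata of exponential size, so $Q_\pi$ can be computed in exponential time. For finite automata only the final states change. For pushdown automata we use that the configurations with an accepting Büchi run form a regular set, computable in polynomial time [7]. The new automaton tests membership in this set by emptying its stack.

**Theorem 3.** *A query $Q$ has a solution if and only if $Q_\pi$ has one for some fitting profile $\pi$. In that case $Q$ has a solution consisting of a finite execution followed by SC steps.*

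### 4.1 From Finite to Fair Executions

Take a solution of $Q_\pi$. By Lemma 1, we may give each witness language a thread of its own. Let $N$ be the resulting number of environment threads. For each of them, and for the leader, choose a tail as in the definition of its language.

Nonempty $\omega$-regular and $\omega$-context-free languages contain ultimately periodic words, so we take all infinite tails to be ultimately periodic. Then some $B\ge1$ has the following properties.

- Any $B$ consecutive actions of the leader's tail include a write of every pair in $P'$, and a window for every variable of $P$ that the tail accesses.
- Any $B$ consecutive actions in the tail of the witness of $S_p$ include $W(p)$.

Put $C=(B+1)\big(N+1+|P|(B+1)\big)$. For each $p\in P$, use Lemma 1 to add two *teams*. Each consists of $C$ copies of the witness of $S_p$, with the same tail.

We continue by SC steps. At any time one team for $p$ is *on duty*. To *supply* $p$ is to let an unused member of that team perform its next action, which will be $W(p)$. We maintain this invariant:

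> If the leader's tail accesses $x$, or $x$ does not occur in $P$, then $x$ holds the value left by the leader's latest access to $x$ in its tail, or $f(x)$ if there is none.

The leader can always take its next step. A read of a pair in $P$ is supplied first. Every other read succeeds by (L2).

A group of environment threads with the same remaining tail can make a *move*, in which all members perform their next action. There are three cases.

1. An internal action, or a load of a frozen variable, is performed at once.
2. For a load of a pair in $P'\setminus P$, run the leader until it writes that pair. Then the group loads it.
3. For a store or load of $(x,v)\in P$, run the leader until its next action is a window for $x$. Let the group act, after supplying $(x,v)$ if it loads. Then let the leader perform the window, which restores the invariant. If the leader's tail does not access $x$, omit the leader's steps.

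A move uses at most $B+1$ supplies.

We proceed in epochs, exchanging the roles of the two teams after each epoch. At the start of an epoch, all members of a team on duty have the same remaining tail, beginning with $W(p)$. The same holds for the other teams, except that some members may already have performed that store. An epoch has three parts.

1. The leader takes a step, if its tail is infinite.
2. Each of the $N$ original threads with an infinite tail makes a move.
3. In each team off duty, the members that have not performed $W(p)$ do so in one move. The whole team then makes at most $B$ moves, until its next action is $W(p)$ again.

An epoch uses at most $C$ supplies, so no team is exhausted. Every thread executes its entire tail. Exactly the frozen variables are written finitely often, and they keep their values from $f$. Thus we obtain a solution of $Q$.

### 4.2 From Fair to Finite Executions

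Let $G$ solve $Q$. Let $P$ and $P'$ be the pairs written infinitely often by the environment and by the leader.

Call an event *recurrent* if its action occurs infinitely often in its thread. Call it *settled* if it is recurrent and its source, if it has one, is recurrent or $\mathsf{mo}$-last. Only finitely many events are not recurrent. By fairness, only finitely many are not settled. A settled read expects a pair in $P\cup P'$ or the final value of a frozen variable.

**Three prefixes.** Let $G_0$ be a prefix containing all unsettled events. For each $p\in P$, choose an environment store $w_p$ of $p$ outside $G_0$. Let $G_1$ be a prefix containing $G_0$ and all $w_p$.

Let $Y$ be the set of variables that the leader accesses infinitely often. For $y\in Y$, the leader has an access $a_y$ to $y$ such that $\mathsf{wr}(a_y)$ is at or above all writes to $y$ in $G_1$. Otherwise it would read finitely many non-last writes infinitely often. Let $G_2$ be a prefix containing $G_1$ and all $a_y$.

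Let $s$ be the part of the leader's trace after $G_2$. It accesses only variables in $Y$.

**Reads that are not windows.** Let $e$ be such a read of $x$ in $s$, and let $e'$ be the leader's previous access to $x$. We claim that the source of $e$ is $\mathsf{wr}(e')$.

Since $e$ is settled, its source is a write of the leader or is $\mathsf{mo}$-last. In the first case the source is at or before $e'$ in the leader's thread, and the claim follows from (C1)–(C3). In the second case all writes to $x$ lie in $G_0$. Then $\mathsf{wr}(a_x)$ is last, and hence so is $\mathsf{wr}(e')$.

The claim implies (L3) for $s$. Suppose $x\in Y$ occurs in $P$ and has finitely many windows. Then the leader eventually reads one write forever, or creates an infinite chain of $\mathsf{mo}$-adjacent updates. Both contradict fairness, because the environment stores to $x$ infinitely often.

**Bringing the leader up to date.** Write $s=zs'$, where $z$ is finite and contains a window for each variable of $Y$ that occurs in $P$. Append the events of $z$ to $G_2$ as follows.

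- A store is an SC step.
- For a read of $p\in P$, copy the thread of $w_p$ up to, but excluding, $w_p$. Let the copy store $p$ and the leader read it, both by SC steps.
- Any other read $e$ gets the source $\mathsf{wr}(e')$, where $e'$ is the leader's previous access to the same variable $x$. If $e$ is an update, it is placed immediately after its source.

We must check the last case. If a window for $x$ has already been appended, then $\mathsf{wr}(e')$ is $\mathsf{mo}$-last and we have an SC step.

Otherwise $e$ has the same source as in $G$. In particular, if $e$ is an update, no other update uses this source, so (C3) is preserved. A write to $x$ that now happens before $e$ either did so in $G$, or belongs to $G_1$, or is a copy placed below a write of $G_1$. In each case it is at or below the source, by the axioms in $G$ or by the choice of $a_x$. Hence (C2) holds.

Finally, for each $p\in P$, add one more copy of the thread of $w_p$ up to, but excluding, $w_p$. Call the result $H$, and let $f$ be its final memory. The profile $\pi=(f,P,P')$ fits $Q$.

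For $y\in Y$, the leader's last access $e$ to $y$ in $H$ has $\mathsf{wr}(e)$ last in $\mathsf{mo}$. If $y$ occurs in $P$, this holds because a window was appended. Otherwise all non-leader writes to $y$ lie in $G_0$ or are copies of such writes, so they are at or below $\mathsf{wr}(a_y)$. With the claim, this gives (L2) for $s'$. Conditions (L1) and (L3) are inherited from $s$.

Every environment trace in $H$ extends to a trace of $G$ by a word of settled events, which is an admissible tail. The copies added last witness the languages $S_p$. So $H$ solves $Q_\pi$, which proves Theorem 3. ∎

## 5 A Semantics with Deadlines

It remains to solve finitary queries. We first remove the constraint on the final memory $f$. For each $x$, add a distinguished thread with the single action $U(x,f(x),\top)$, where $\top$ is a new value. We call it the *probe* of $x$. An execution has final memory $f$ exactly when the probes can be appended as $\mathsf{mo}$-last writes. In Sections 5–7, solutions of finitary queries include their probes.

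### 5.1 Schemes

A *scheme* has finitely many events, with threads, initial writes, $\mathsf{po}$ and $\mathsf{rf}$ as in an execution. It has no $\mathsf{mo}$.

Initial writes and writes of distinguished threads are *fixed*. An environment thread may have one designated store, its *key*. The events before the key form its *head*. No environment store other than a key is a source. A scheme has three further components.

- Each variable $x$ has a finite linear order of *positions*. These are the fixed writes to $x$ and further elements called *gaps*. The initial write is first and the probe is last.
- Each event $e$ has a *view* $\mathsf{vw}(e)$, which maps every variable to one of its positions. Views are ordered pointwise, and initial writes have the least view.
- The keys on each variable are linearly ordered by $\prec$.

We write $\mathsf{pre}(e)$ for the view of the $\mathsf{po}$-predecessor of $e$, or the least view if there is none. For an access $e$ to $x$, put $\mathsf{pos}(e)=\mathsf{vw}(e)(x)$. A key $w$ on $x$ *closes* its gap if it is the $\prec$-last key there, and all later accesses to $x$ at this gap in its thread are loads from $w$.

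The following conditions must hold, where $x$ is the variable accessed.

- **(S1)** $\mathsf{po}\cup\mathsf{rf}$ is acyclic, and views do not decrease along $\mathsf{po}$. If $w\prec w'$, then $\mathsf{pos}(w)\le\mathsf{pos}(w')$.
- **(S2)** A non-initial fixed write $w$ has $\mathsf{pre}(w)(x)<\mathsf{pos}(w)=w$. The position of an environment store is a gap.
- **(S3)** Suppose $e$ has a fixed source $w$. Then $\mathsf{vw}(w)\le\mathsf{vw}(e)$. The position of $e$ is $w$ if $e$ is a load, and the successor of $w$ if $e$ is an update.
- **(S4)** Suppose the source of $e$ is a key $w$. Then $\mathsf{pre}(w)\le\mathsf{vw}(e)$, and:
  - if $e$ is a load, $\mathsf{pos}(e)$ is a gap and $\mathsf{pos}(e)\le\mathsf{pos}(w)$;
  - if $e$ is an update, either $\mathsf{pre}(w)(x)<\mathsf{pos}(e)<\mathsf{pos}(w)$, or $w$ closes a gap that immediately precedes $\mathsf{pos}(e)$.
- **(S5)** Suppose a load $e$ of $x$ follows a key $w$ on $x$ in the same thread. If its source is another key $w'$, then $w\prec w'$. If its source is $w$, then all accesses to $x$ between $w$ and $e$ in that thread are loads from $w$.

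By (S4), the position of a key is a deadline: the key can also be read earlier, in any order relative to other keys. A scheme *solves* a finitary query if its traces meet the language constraints.

**Theorem 4 (Soundness and Completeness).** *A finitary query has a solution if and only if some scheme solves it. A solving scheme with $n$ events yields a solution with at most $n+n^2$ events.*

### 5.2 From Executions to Schemes

Take a solution. Let the gaps of $x$ be the maximal $\mathsf{mo}$-intervals of environment stores to $x$, and order all positions by $\mathsf{mo}$. Let $\mathsf{vw}(e)(y)$ be the greatest position of a write to $y$ that is initial, equals $e$, or happens before $e$. By (C2), $\mathsf{pos}(e)$ is the position of $\mathsf{wr}(e)$. We call these positions and views the *abstraction* of the execution.

Keep the original environment threads without keys. For every environment store $w$, add a copy of its thread, with the same views, whose key is the copy of $w$. Redirect all reads from $w$, including copied ones, to this key. Let $\prec$ be induced by $\mathsf{mo}$.

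Every edge projects to an edge of the execution, which gives (S1). Conditions (S2) and (S3) follow from (C1)–(C3). For loads, (S4) holds because views increase along $\mathsf{rf}$. If an update reads an environment store $w$, then by (C3) $w$ is last in the preceding gap. Its key closes that gap by (C2) within its thread. Condition (S5) also follows from (C2) within a thread.

### 5.3 From Schemes to Executions

Take a solving scheme with $n$ events. We may assume that each key $w$ on $x$ has $\mathsf{vw}(w)(y)=\mathsf{pre}(w)(y)$ for $y\ne x$, since lowering these coordinates preserves all conditions.

**Timestamps.** Number the positions of each variable $0,1,2,\dots$. Let $\lambda$ number the events from $1$ to $n$, increasingly along $\mathsf{hb}$. Let $\rho(w)\in\{1,\dots,n\}$ be the rank of a key $w$ in $\prec$. With $K=n+1$, put

$$t(e)(y)=K^2\cdot\mathsf{vw}(e)(y)+o(e,y).$$

The offset $o(e,y)<K^2$ is defined as follows.

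- It is $0$ if $\mathsf{vw}(e)(y)$ is a fixed write.
- Suppose the thread of $e$ has a key $w$ on $y$, the event $e$ is at or after $w$, and $\mathsf{vw}(e)(y)=\mathsf{pos}(w)$. The offset is $K\rho(w)$ at $w$ and through the thread's last load from $w$, if any. After that it is $K\rho(w)+\lambda(e)$.
- In all other cases it is $\lambda(e)$.

The *timestamp* of an access $e$ to $x$ is $t(e)(x)$. The vector $t$ does not decrease along $\mathsf{po}$. By (S2) and (S5), every non-initial write increases its own coordinate by at least $1$, and distinct writes to a variable have distinct timestamps.

In a gap we always have $o(e,y)\ge\lambda(e)$. This gives the following fact.

> $(*)$ If $\lambda(d)<\lambda(e)$, $o(d,y)\le\lambda(d)$ and $\mathsf{vw}(d)(y)\le\mathsf{vw}(e)(y)$, then $t(d)(y)\le t(e)(y)$. The inequality is strict if $\mathsf{vw}(e)(y)$ is a gap.

**Reads that keep their source.** These are the reads from fixed writes, the loads from the thread's own key, and the updates whose source closes the preceding gap. For each such read $e$ with source $w$, we have $t(w)\le t(e)$ by (S3), (S4) and $(*)$, or by monotonicity along $\mathsf{po}$. If $e$ is a load, it has the timestamp of $w$.

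**Reads that need a copy.** Call every other read *borrowing*. Let $e$ be a borrowing read of $x$ whose source is the key $w$. Put $\sigma_e=t(e)(x)$ if $e$ is a load, and $\sigma_e=t(e)(x)-\frac12$ if it is an update.

By (S4) and $(*)$, we have $t(w)(y)\le t(e)(y)$ for $y\neq x$. For the same reason, $\sigma_e$ is positive and exceeds the $x$-coordinate of every event in the head of $w$.

Moreover, $\sigma_e<t(w)(x)$. This is clear if $\mathsf{pos}(e)<\mathsf{pos}(w)$. Otherwise $e$ is a load in the gap of $w$. Its offset is either $\lambda(e)<K$, or $K\rho(w_0)+\lambda(e)$ for the key $w_0$ of its own thread. In the latter case $w_0\prec w$ by (S5).

The numbers $\sigma_e$ for a variable differ from each other and from all write timestamps. Indeed, for a load the residue of $\sigma_e$ modulo $K$ is $\lambda(e)$, and for an update $\sigma_e$ is a half-integer determined by its position.

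For each borrowing read $e$, add a copy of the entire thread of its source $w$. Keep the vectors $t$, with two changes:

- the copy of $w$ gets timestamp $\sigma_e$;
- the timestamp of every other copied store is lowered by $\lambda(e)/(2K)<\frac12$.

Redirect $e$ to the copy of $w$. After all redirections, give each copied load the source that its original now has. Order the writes by their timestamps, which are still distinct.

**Checking the axioms.** Every edge projects to an edge of the scheme, so (C1) holds. The vector $t$ does not decrease along $\mathsf{po}\cup\mathsf{rf}$, and every load has the timestamp of its source. This gives (C2).

For (C3), consider an update $e$ with timestamp $T$. A write with timestamp in $[T-K^2,T)$ arises from a write or a borrowing load at the preceding position, or it has timestamp $\sigma_e$.

- If the source of $e$ is fixed, it is the only such write.
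- If $e$ is borrowing, its source has timestamp $T-\frac12$, and all others have timestamp at most $T-1$.
- If its source $w$ closes the preceding gap, all other stores and borrowing loads in that gap have offsets below $K\rho(w)$.

The probes are $\mathsf{mo}$-last, and every added thread repeats an existing trace. We added at most $n$ threads of length at most $n$. This proves Theorem 4. ∎

## 6 Liveness Verification with Loop-Free Threads

**Theorem 5.** *Model checking for $\mathsf{env}(\mathsf{nocas})\parallel\mathsf{dis}_1(\mathsf{acyc})\parallel\dots\parallel\mathsf{dis}_n(\mathsf{acyc})$ is in EXPTIME, even if the environment is recursive.*

There are exponentially many queries and profiles. By Theorem 3, it suffices to solve one finitary query in exponential time.

### 6.1 Skeletons and Stable Sets

A *skeleton* is the distinguished part of a scheme. It consists of:

- a trace in $L_d$ for each distinguished thread $d$;
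- an enumeration $d_1,\dots,d_k$ of their events that respects $\mathsf{po}$;
- position orders with at most one gap between consecutive fixed writes;
- views for these events;
- for some reads, a fixed source that is initial or earlier in the enumeration.

These data must satisfy (S1)–(S3). Reads without a source are *open*. Since $k$ is polynomial, there are exponentially many skeletons.

Fix a skeleton. Extend views by a *clock* coordinate in $\{0,\dots,k\}$. The event $d_i$ has clock $i$, and initial writes have clock $0$. A *type* is a triple $(x,v,a)$, where $a$ is an extended view and $a(x)$ is a gap. A store $W(x,v)$ with view $a$ has this type.

Let $M$ be a set of types. A *run over $M$* is a word of $L_{\mathsf{env}}$ with a nondecreasing sequence of extended views, in which all stores are at gaps. Each load $R(x,v)$ with view $b$ must have an *origin*. This is a fixed write of $(x,v)$ with view $a$, or a type $(x,v,a)\in M$, such that $a\le b$ and $a(x)=b(x)$.

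For $m=(x,v,a)$, an *$m$-run* is a run with a designated key of type $m$. List the accesses to $x$ after the key that are at the gap $a(x)$. The longest initial segment consisting of loads with origin $m$ forms the *echoes*. The rest of the list is *critical*.

The set $M$ is *stable* if it has linear orders $<_1$ and $<_2$ such that each $m\in M$ has two $m$-runs over $M$:

- an *early run*, in which every type used as an origin before the key is $<_1m$;
- a *late run*, in which the origin of every critical load is $>_2m$.

The first order ensures that messages can be produced. The second ensures that their producers can finish. In the example of the introduction, each of the two stores would have to be $>_2$ the other.

The set $M$ *completes* the skeleton if the following hold.

1. Each witness language contains the word of a run over $M$.
2. For each open load $d_i=R(x,v)$, some $(x,v,a)\in M$ has $a\le\mathsf{vw}(d_i)$, $a(x)=\mathsf{pos}(d_i)$, and clock below $i$.
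3. For each open update $d_i$ expecting $(x,v)$, there is an $(x,v,a)$-run over $M$ without critical accesses. Here $a\le\mathsf{vw}(d_i)$, the gap $a(x)$ immediately precedes $\mathsf{pos}(d_i)$, and the clock of $a$ is below $i$.

**Lemma 6.** *The query has a solution if and only if some stable set completes some skeleton.*

*Proof.* Given a solution, take its abstraction and enumerate the distinguished events along a linear extension of $\mathsf{hb}$. The clock of $e$ is the greatest $i$ such that $d_i$ equals or happens before $e$, or $0$ if there is none. Reads from environment stores are left open in the skeleton. Let $M$ be the set of types of environment stores, and take origins from sources.

Let $<_1$ order the types by their first occurrence in the linear extension. That occurrence is the key of an early run.

Let $<_2$ order the types of each variable by their $\mathsf{mo}$-last occurrence. Take the last occurrence $w$ of $m$ as a key. By (C2), the later accesses in its thread at this gap first read $w$ and then involve only writes after $w$. Those writes have types $>_2m$, so we have a late run.

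Conditions 1 and 2 are immediate. Condition 3 holds because the source of an open update is last in its gap.

Conversely, let a stable set $M$ complete a skeleton. Add as environment threads the early and late runs of all types in $M$, the runs of Condition 1 without keys, and the runs of Condition 3. Assign sources as follows.

- A load with a fixed origin reads that write.
- An echo reads the key of its own thread.
- An open update reads the key of its run.
- An open load with chosen type $m$, or a head load with origin $m$, reads the key of the early run of $m$.
- Every other load with origin $m$ reads the key of the late run of $m$.

Order the keys by gap. Within a gap, put the early keys first, then the late keys in the order $<_2$, and finally the key from Condition 3, if there is one. Conditions (S2)–(S5) then follow from the definitions. In particular, a critical load reads a late key, which is $\prec$-later than the key of its own thread.

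It remains to prove acyclicity. Events after a key, and events of threads without a key, have only $\mathsf{po}$-successors. They lie on no cycle. Late keys lead only to such events, so late runs meet no cycle either.

The clock never decreases along an edge, and it strictly increases on edges into a $d_i$. Hence a cycle avoids the distinguished events, and so also the runs of Condition 3. It must therefore lie within heads and keys of early runs. There each $\mathsf{rf}$-edge leads to the run of a $<_1$-greater type, which is impossible.

We have built a solving scheme, and Theorem 4 applies. ∎

*Proof of Theorem 5.* For a set $M$, compute $\Phi_1(M)$ by starting from $Z=\emptyset$. Repeatedly add any $m\in M$ that has an $m$-run over $M$ whose type origins before the key lie in $Z$. Define $\Phi_2(M)$ in the same way, using the origins of critical loads.

Then $M$ is stable exactly when $M=\Phi_1(M)\cap\Phi_2(M)$. The order $<_1$ is the first order of insertion, and $<_2$ is the reverse of the second. Both operators are monotone. So iterating $M\mapsto\Phi_1(M)\cap\Phi_2(M)$ from the set of all types yields the greatest stable set. Completion is monotone in $M$, so only this set needs to be tested.

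There are exponentially many types. Each test for a run is an emptiness test for the product of a query automaton with a finite automaton. The latter stores the current view and whether the run is before the key, among the echoes, or past them. Emptiness is polynomial for finite and pushdown automata. The total time is exponential. ∎

### 6.2 Relaxed Accesses and Fences

In the CAS-free part of RC20 [18], loads are relaxed or acquire, stores are relaxed or release, and there are acquire and release fences. SC fences are encoded by updates in that model and are excluded here.

Let a load $e$ read from a store $w$. Then $d$ *synchronizes with* $d'$ if:

- $d$ is a release fence $\mathsf{po}$-before $w$, or $d=w$ is a release store; and
- $d'$ is an acquire fence $\mathsf{po}$-after $e$, or $d'=e$ is an acquire load.

Let $\mathsf{hb}_{20}$ be the transitive closure of $\mathsf{po}$ and synchronization. RC20 requires (C1), and (C2) with $\mathsf{hb}_{20}$ in place of $\mathsf{hb}$. Fairness is defined as before.

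**Theorem 7.** *Model checking for $\mathsf{env}(\mathsf{nocas})$ under RC20 is in EXPTIME, even for recursive programs.*

*Proof.* The proof of Lemma 1 applies to $\mathsf{hb}_{20}$, and SC steps remain valid. So Theorem 3 holds without distinguished threads, with prefixes still closed under $\mathsf{po}\cup\mathsf{rf}$. We reduce finitary RC20 queries to RA queries.

Let $\mathsf{cur}(e)$ be the set of variables with an access $d$ such that $\mathsf{wr}(d)$ is not initial, and $d=e$ or $d\mathrel{\mathsf{hb}_{20}}e$. For a release store $w$, put $\mathsf{msg}(w)=\mathsf{cur}(w)$. For a relaxed store, let $\mathsf{msg}(w)$ be $\mathsf{cur}$ of the last preceding release fence, or $\emptyset$ if there is none.

A thread can compute these sets from the sets $\mathsf{msg}$ of its non-initial sources. It needs to remember three subsets of $X$: its current set, the set at its last release fence, and the union of the sets it has read. An acquire load adds its source's set to the current set. An acquire fence adds the stored union.

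Hence a transducer of exponential size can rewrite traces as follows.

- A store $W(x,v)$ becomes $W(x,(v,S))$, with $S$ the computed set.
- A load $R(x,v)$ becomes $R(x,(v,S))$, with $S$ guessed.
- Alternatively, if $x$ is not in the current set, a load $R(x,0)$ becomes an internal action. This represents reading the initial write.
- Fences become internal actions.

Apply the transducer to all languages. For the final value of $x$, try every $(f(x),S)$, and also the initial value if $f(x)=0$. We claim that the RC20 query has a solution exactly when one of these RA queries has one.

Given an RA solution, undo the rewriting. By induction along $\mathsf{po}\cup\mathsf{rf}$, all computed sets are correct. Condition (C2) for non-initial writes and their loads follows from $\mathsf{hb}_{20}\subseteq\mathsf{hb}$. For the restored loads of initial writes, it follows from the test on the current set.

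Given an RC20 solution, rewrite it with the true sets. No load now reads an initial write, and (C2) still holds within each thread. Apply the construction of Section 5.2 with different views. Give all environment events the same view, which maps each variable to its only gap, or to its initial write if it has no gap. A probe gets this view too, except that its own coordinate is its position. All inequalities between views hold trivially. Closing a gap and (S5) used (C2) only within threads. We obtain a scheme, and Theorem 4 gives an RA solution.

The new domain has exponential size. Since the only distinguished threads are probes, the algorithm of Section 6.1 depends polynomially on the size of the domain. ∎

## 7 Liveness Verification with Leader

**Theorem 8 (Short Witnesses).** *Consider a finitary query given by finite automata, in which the non-leader distinguished threads have at most $k$ events in total. If it has a solution, it has one of size polynomial in the size of the query, $2^k$ and $(|V|+2)^{|X|}$. For pushdown automata there is a computable bound on the size.*

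**Corollary 9.** *Model checking for $\mathsf{env}(\mathsf{nocas})\parallel\mathsf{dis}_1(\mathsf{acyc})\parallel\dots\parallel\mathsf{dis}_n(\mathsf{acyc})\parallel\mathsf{ldr}$ is in coNEXPTIME. A violated specification is violated in an instance with at most exponentially many threads. With a recursive environment and leader, model checking remains decidable.*

*Proof.* Guess a query, a fitting profile and a finite execution within the bound. Check the axioms and the languages, and apply Theorem 3. For finite automata, the tails in Section 4.1 can be lassos of exponential length, so $B$ and $C$ are exponential. ∎

We prove Theorem 8 by shrinking a scheme, first its environment and then its leader.

### 7.1 Bounding the Environment

Deleting an environment event other than a key preserves (S1)–(S5). So does deleting or duplicating a thread without a key. By the construction of Section 5.2, we may therefore assume that exactly $r$ threads have no key, one for each witness language.

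**Lemma 10.** *Suppose $L_{\mathsf{env}}$ is given by a finite automaton with transition set $\Delta$. If the query has a solution, some solving scheme of this form has at most $|\Delta|\,2^{k+|X|}$ keys.*

*Proof.* Take such a scheme with the fewest keys, and fix an accepting run for each thread with a key.

*Lowering the heads.* For a view $a$, let $a{\uparrow}x$ replace $a(x)$ by the first gap at or above it. Recompute the views of head events in $\mathsf{hb}$-order. If $a$ is the new value of $\mathsf{pre}(e)$, the new view of $e$ is as follows.

| Event $e$ | New view |
|---|---|
| internal | $a$ |
| store to $x$ | $a{\uparrow}x$ |
| load from a fixed write $w$ | $a\sqcup\mathsf{vw}(w)$ |
| load of $x$ from a key $w$ | $(a\sqcup\mathsf{pre}(w)){\uparrow}x$ |

By induction, each new view is at most the old one. In particular, the required gaps exist. All conditions are preserved.

Let $b(e)$ be the join of the views of the fixed writes that happen before $e$. If one fixed write happens before another, its view is at most that of the other. This follows from (S1), (S3) and (S4), because a path can enter a key only from its head.

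It follows by induction that, for a head event $e$, each coordinate $\mathsf{vw}(e)(y)$ is either $b(e)(y)$ or the first gap at or above $b(e)(y)$. Indeed, in a linear order this relationship is preserved by taking maxima on both sides, and by moving to the first gap. The same relationship holds between $\mathsf{pre}(w)$ and $b(w)$ for a key $w$.

Define the *class* of a key $w$ by three data:

- the automaton transition taken at $w$;
- the set of writes of non-leader distinguished threads that happen before $w$;
- the set of variables on which $\mathsf{pre}(w)$ and $b(w)$ differ.

There are at most $|\Delta|\,2^{k+|X|}$ classes.

*Merging two keys.* Suppose $w_1\neq w_2$ have the same class. Let $\ell(w)$ count the leader events that happen before $w$. Since $\ell$ is monotone along $\mathsf{hb}$, we can name the keys so that $\ell(w_1)\le\ell(w_2)$ and $w_2$ does not happen before $w_1$. Then $b(w_1)\le b(w_2)$, and hence $\mathsf{pre}(w_1)\le\mathsf{pre}(w_2)$.

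Write $w^-\prec w^+$ for the same two keys. Replace their threads by one thread, consisting of the head of $w_1$ followed by $w^+$ and the rest of its thread. Redirect the remaining reads from $w^-$ to $w^+$. The new trace is accepted because both keys use the same transition.

The new key has the smaller of the two views $\mathsf{pre}$ and the later of the two deadlines. So the inequalities in (S4) persist. If $w^-$ closed the gap before an update that read it, then $w^+$ lies in a later gap, hence after that update. The first alternative for updates now applies.

Condition (S5) persists because sources only move up in $\prec$. Also by (S5), no load after $w^+$ in its thread read $w^-$.

Finally, a simple cycle would have to leave the new key through a former reader of $w_2$ and return through the head of $w_1$. This would imply $w_2\mathrel{\mathsf{hb}}w_1$ in the old scheme. So we have a solving scheme with fewer keys, a contradiction. ∎

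### 7.2 Shortening the Leader

*Mark* each position that occurs in the view of a non-leader event, including the initial writes. Divide the positions of each variable into *zones*. Each marked position is a zone, and so is each maximal interval of unmarked positions.

The *colour* of a fixed write is the value it writes. All gaps have one further colour. The *summary* of a view lists the zone and colour of each coordinate.

Let $e_1,\dots,e_l$ be the leader's events. Put $a_i=\mathsf{vw}(e_i)$, and let $a_0$ be the least view.

**Lemma 11.** *If $i<j$ and $a_i,a_j$ have the same summary, then deleting $e_{i+1},\dots,e_j$ leaves the traces of a scheme. Equalities between summaries of the remaining views are preserved.*

*Proof.* For each $x$, contract the interval $[a_i(x),a_j(x)]$ to its lower end, in the position order and in all views. If the interval has more than one element, it is unmarked. By (S1) and (S2), the fixed writes that disappear are exactly the deleted writes.

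A remaining view can meet such an interval only at an end, and the two ends have the same colour. The contraction is monotone. It is injective on the positions up to $a_i(x)$, and on those from $a_j(x)$ onwards. It identifies no marked position with another position. Thus all required inequalities persist, including the strict ones, as do the conditions on gaps and keys.

Suppose a remaining read $e$ of $x$ has a deleted source $w$. By (S3), $\mathsf{pos}(e)$ is $w$ or its successor. If $e$ is not a leader event, its position is outside the interval. If it is a leader event, it follows $e_j$, so its position is at least $a_j(x)$, and is greater if $e$ is an update. In either case $w=a_j(x)$.

Then $a_i(x)$ is an earlier leader write of the same value. Redirect $e$ to it. Its view is no greater than that of $w$, and after contraction it has the right position. The new edge lies in the old $\mathsf{hb}$, so it creates no cycle.

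A remaining update whose fixed source was not deleted stays adjacent to that source. Hence (S1)–(S5) hold. Zones and colours are unchanged apart from the contraction. ∎

*Proof of Theorem 8.* First let all automata be finite, with at most $q$ states. Apply Lemma 10. Remove loops before and after each key, and in the threads without keys. Every environment thread then has length at most $2q$.

Let $R$ be the number of non-leader events. Each variable has at most $2R+1$ zones, and the leader's views never decrease. So at most

$$s=(2R|X|+1)(|V|+2)^{|X|}$$

summaries occur along the leader. If $l\ge qs$, two indices agree on both the summary and the automaton state, and Lemma 11 shortens the leader. Thus we may assume $l<qs$. Theorem 4 gives the stated bound.

For pushdown automata, take grammars in Chomsky normal form with at most $g$ nonterminals. In a derivation tree of an environment trace, label each node with its nonterminal and with whether it lies above the key. Removing repeated labels along paths deletes only non-key events and leaves at most $4^g$ events. We can therefore restrict the environment and witness languages to words of at most this length. They become regular, and Lemma 10 bounds $R$.

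In a derivation tree of the leader's trace, label each node with its nonterminal and the summaries at the two ends of its yield. If $l>2^{gs^2}$, a label repeats on a path. Replacing the upper subtree by the lower one deletes at most two factors, each with equal summaries at its ends. Lemma 11 applies to both. So $l\le2^{gs^2}$ suffices. ∎

## 8 Limits of Liveness Verification

### 8.1 EXPTIME-hardness of $\mathsf{env}(\mathsf{nocas})$

**Theorem 12.** *Fair termination for $\mathsf{env}(\mathsf{nocas})$ is EXPTIME-hard. This holds for explicitly given automata over Boolean variables that only store $1$ and have a single loop, which waits for a flag. Checking a postcondition is EXPTIME-hard for such programs without any loop.*

*Proof.* Take an alternating polynomial-space machine for an EXPTIME-complete language [8]. We may assume that all its computations halt and that each non-halting configuration has two successors. Encode configurations in $\{0,1\}^n$, with initial configuration $a^0$.

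Construct polynomial-size formulas $\varphi_1(a,b)$ and $\varphi_2(a,b)$ in negation normal form, with the following meaning.

- If $a$ is universal, $\varphi_j$ says that $b$ is its $j$-th successor.
- If $a$ is existential, both say that $b$ is a successor.
- If $a$ is accepting, both say $b=a$. If it is rejecting, both are false.

Call a set $Z\subseteq\{0,1\}^n$ *closed* if every $a\in Z$ has $b^1,b^2\in Z$ with $\varphi_1(a,b^1)$ and $\varphi_2(a,b^2)$. Since all computations halt, the machine accepts exactly when $a^0$ belongs to a closed set.

**The gadgets.** There are three banks $h\in\mathbb Z_3$. Bank $h$ has variables $\mathit{go}_h$ and $z_{h,i,c}$, for $1\le i\le n$ and $c\in\{0,1\}$. There is one further variable, $\mathit{fail}$.

To *require* $x=v$, a thread loads $x$. If it gets another value, it stores $1$ to $\mathit{fail}$ and ends. To *test* that bit $i$ of bank $h$ is $c$, it requires $z_{h,i,c}=0$, as in [14]. To *check* a formula on two banks, it tests literals, treats conjunction as sequencing, and treats disjunction as nondeterministic choice.

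A thread chooses one of the following roles.

- A *worker* for bank $h$ chooses $a\in\{0,1\}^n$ bit by bit, storing $1$ to each $z_{h,i,1-a_i}$. It does not remember $a$. It then stores $1$ to $\mathit{go}_h$. Afterwards it requires $\mathit{go}_{h+1}=1$ and $\mathit{go}_{h+2}=1$. Finally it checks $\varphi_j$ on the banks $(h,h+j)$, for $j=1,2$.
- A *watcher* requires $\mathit{go}_0=1$ and tests that bank $0$ holds $a^0$. It then loops while $\mathit{fail}=0$.

The resulting automaton has polynomial size.

**Correctness.** In an infinite fair execution, some watcher reads the initial write to $\mathit{fail}$ infinitely often. So no thread stores to $\mathit{fail}$, and every worker passes all its checks.

Let $Z$ be the set of words chosen by workers. Suppose a worker for bank $h$ chose $a$ and read $\mathit{go}_{h+j}$ from a worker that chose $b^j$. The stores encoding $a$ and $b^j$ happen before its tests. By (C2), only true literals can be tested successfully. Hence $\varphi_j(a,b^j)$ holds, and $Z$ is closed. The watcher's tests show that $a^0\in Z$.

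Conversely, let $Z$ be closed and contain $a^0$. Take one worker for each element of $Z\times\mathbb Z_3$, and one watcher. Each worker reads the two flags from workers for suitable $b^1$ and $b^2$. The watcher reads $\mathit{go}_0$ from the worker for $(a^0,0)$.

Workers perform all their stores before any load. So the past of a test contains only the intended encoding in the tested bank. The tests of true literals can therefore read initial writes, and the axioms hold for any $\mathsf{mo}$. No thread fails, and the watcher loops forever in a fair execution.

For the second statement, replace the watcher's loop by a store of $1$ to a new variable $\mathit{ok}$. Use the postcondition $\mathit{ok}=0\lor\mathit{fail}=1$. Since EXPTIME is closed under complement, both statements follow. ∎

RA is the special case of RC20 in which all accesses release or acquire. So Theorems 5 and 7 are both tight.

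### 8.2 coNEXPTIME-hardness of $\mathsf{env}(\mathsf{nocas})\parallel\mathsf{ldr}(\mathsf{nocas})$

**Theorem 13.** *Fair termination for this class is coNEXPTIME-hard.*

*Proof.* Reachability of an assertion in $\mathsf{env}(\mathsf{nocas},\mathsf{acyc})\parallel\mathsf{ldr}(\mathsf{nocas})$ is NEXPTIME-hard [14]. It is a disjunction of finitary queries over prefixes of traces. By Theorem 8, a reachable assertion is therefore reachable with at most exponentially many leader steps.

Give the leader a binary counter that stops it after that many steps. Replace the assertion by an infinite internal loop that is exempt from the counter. Every infinite execution of the new system reaches this loop. Conversely, a finite execution that reaches it extends to an infinite fair execution by round-robin SC steps. So the new system terminates fairly exactly when the assertion is unreachable. ∎

## 9 Conclusion

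For parameterized systems under RA, fair model checking is decidable when the environment is CAS-free and at most one distinguished thread has loops. Dropping either restriction makes it undecidable. Without a leader, the need for every thread to have a valid future raises the complexity from PSPACE to EXPTIME. With a leader, liveness has the same complexity as safety.

We have not determined the exact complexity when recursion is combined with a leader. We have also not treated infinite executions without memory fairness, where different threads can keep different stale values forever and the proof of Theorem 3 does not apply.

## References

1. P. A. Abdulla, J. Arora, M. F. Atig, S. Krishna. Verification of programs under the release-acquire semantics. PLDI 2019.
2. P. A. Abdulla, M. F. Atig, A. Godbole, S. Krishna, M. Vahanwala. Unified fairness for weak memory verification. arXiv:2305.17605. Preliminary version in CAV 2023.
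3. P. A. Abdulla, M. F. Atig, R. Rezvan. Parameterized verification under TSO is PSPACE-complete. POPL 2020.
4. P. A. Abdulla, B. Jonsson. Undecidable verification problems for programs with unreliable channels. *Information and Computation* 130(1), 1996.
5. M. F. Atig, A. Bouajjani, S. Burckhardt, M. Musuvathi. On the verification problem for weak memory models. POPL 2010.
6. L. Bargmann, H. Wehrheim. Towards proving liveness on weak memory. arXiv:2602.19609, 2026.
7. A. Bouajjani, J. Esparza, O. Maler. Reachability analysis of pushdown automata: application to model-checking. CONCUR 1997.
8. A. K. Chandra, D. Kozen, L. J. Stockmeyer. Alternation. *Journal of the ACM* 28(1), 1981.
9. P. Chini, R. Meyer, P. Saivasan. Complexity of liveness in parameterized systems. FSTTCS 2019.
10. G. K. Conrado, A. Pavlogiannis. On the decidability of verification under Release/Acquire. arXiv:2604.13683, 2026.
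11. A. Durand-Gasselin, J. Esparza, P. Ganty, R. Majumdar. Model checking parameterized asynchronous shared-memory systems. CAV 2015.
12. J. Esparza, P. Ganty, R. Majumdar. Parameterized verification of asynchronous shared-memory systems. *Journal of the ACM* 63(1), 2016.
13. M. Fortin, A. Muscholl, I. Walukiewicz. Model-checking linear-time properties of parametrized asynchronous shared-memory pushdown systems. CAV 2017.
14. A. Godbole, S. Krishna, R. Meyer. Safety verification of parameterized systems under release-acquire. arXiv:2101.12123, 2021.
15. T. Haas et al. Recurrence sets for proving fair non-termination under axiomatic memory consistency models. POPL 2026.
16. O. Lahav, N. Giannarakis, V. Vafeiadis. Taming release-acquire consistency. POPL 2016.
17. O. Lahav, E. Namakonov, J. Oberhauser, A. Podkopaev, V. Vafeiadis. Making weak memory models fair. OOPSLA 2021.
18. R. Margalit, O. Lahav. Verifying observational robustness against a C11-style memory model. POPL 2021.
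19. Ph. Schnoebelen. Verifying lossy channel systems has nonprimitive recursive complexity. *Information Processing Letters* 83(5), 2002.
20. N. Waldburger. Checking presence reachability properties on parameterized shared-memory systems. MFCS 2023. arXiv:2306.17476.
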